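# The exact spacing-ratio law of mixed-type systems and the recovery of their chaotic components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ratios of consecutive level spacings are used to estimate how much of a quantum spectrum is chaotic, but for mixed-type systems their distribution has been computed only from a three-level surmise. We derive the exact large-matrix distribution for a Poisson block superposed with any number of independent chaotic blocks. It is a single integral, and we give its kernel explicitly for the orthogonal and unitary classes. For every Dyson index $\beta>0$ we prove that the mean ratio is strictly increasing and strictly convex in the chaotic fraction. At a given fraction it is largest for a single chaotic block, and it decreases when a few regular levels are turned into an additional chaotic block. For $\beta=1,2,4$ we find the exact law of departure from Poisson statistics. For $\beta=1,2$ we prove that the ratio distribution determines the number of chaotic blocks and all their sizes.

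## I. Introduction

Generic integrable systems are expected to have Poisson level statistics [1], and fully chaotic systems to follow the Gaussian orthogonal, unitary or symplectic ensemble (GOE, GUE, GSE), with Dyson index $\beta=1,2,4$ [2]. Most Hamiltonian systems lie between these extremes. In the picture of Berry and Robnik [3], each chaotic region of phase space supplies its own random-matrix sequence, and the regular regions together supply a Poisson sequence. These sequences become independent in the semiclassical limit. The spacing distribution then follows from the superposition rule of Rosenzweig and Porter [4].

The ratio of two consecutive spacings [5] is often preferred to the spacing itself, since it requires no unfolding. Atas *et al.* [6] approximated its distribution with $3\times3$ matrices and evaluated the large-matrix GUE law numerically. Nishigaki [7] expressed the latter through differential equations. Both works concern a single chaotic block.

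Giraud *et al.* [8] extended the superposition rule to two consecutive spacings and combined it with the $3\times3$ surmise. Yan [9] applied this method to mixed-type systems, obtaining a lengthy closed form for one Poisson block and one GOE block. The mean ratio was then rescaled by a constant to compensate for the error of the surmise. These formulas have since been used for mushroom billiards [10] and for Hilbert space fragmentation [11]. Both Refs. [8] and [9] propose to infer block sizes from spacing ratios. To our knowledge, the possibility of doing so has been supported only by numerical evidence.

Here we remove the surmise and answer this inverse question. We first derive an identity that expresses the ratio distribution of any such superposition as one integral. Its integrand is positive because of the log-concavity of the level gas, a property used for other purposes in Refs. [12,13]. This gives monotonicity, convexity and sharp bounds. Continuing the same integral to complex values of the ratio then shows that no two different collections of GOE blocks, or of GUE blocks, share a ratio distribution.

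Section II recalls the block model and derives the exact distribution. Section III obtains the bounds, the behavior for small chaotic components, and the uniqueness result. Section IV contains our conclusions. The Appendices prove the properties of a single block that are used in the main text.

## II. Analytical results

### A. Review of the block model

We take the spectrum to be a union of $m+1$ independent stationary sequences of total density one. Block $0$ is Poissonian, with density $\mu_0\ge0$. Block $i=1,\dots,m$ has density $\mu_i>0$ and the bulk statistics of index $\beta_i>0$. By this we mean the large-size limit of the circular $\beta$ ensemble, the $\mathrm{Sine}_\beta$ process [14]. For $\beta=1,2,4$ it is the bulk limit of the GOE, GUE and GSE. The chaotic fraction and the size of the largest chaotic block are

$$
\mu_c=\sum_{i=1}^m\mu_i=1-\mu_0,\qquad \mu_*=\max_{1\le i\le m}\mu_i .
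$$

For one block at unit density, let $p(s,t)$ be the joint density of the spacings to the left and right of a typical level, and let $\hat p(s)$ be its marginal. Define

$$
h(s,t)=\int_s^\infty\! da\int_t^\infty\! db\,p(a,b),\qquad g(L)=\int_L^\infty h(s,0)\,ds. \tag{1}
$$

Then $g(L)$ is the probability that an interval of length $L$ is empty. The Poisson block has $h=e^{-s-t}$ and $g=e^{-L}$.

A typical level of the full spectrum belongs to block $i$ with probability $\mu_i$. Its two spacings exceed $s$ and $t$ when this holds within block $i$ and every other block avoids an interval of length $s+t$. The probability of this event is therefore [8]

$$
H(s,t)=\sum_{i=0}^m\mu_i\,h_i(\mu_is,\mu_it)\prod_{j\ne i}g_j\big(\mu_j(s+t)\big). \tag{2}
$$

The gap probability of the full spectrum is $E(L)=\prod_{j=0}^m g_j(\mu_jL)$. From now on $h$ and $g$ denote the exact functions.

The central quantity will be

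$$
D(L,u)=(\partial_s-\partial_t)h(s,t)\Big|_{s=uL,\;t=(1-u)L}. \tag{3}
$$

It measures the preference of a lone level for the center of an otherwise empty window of length $L$, and it vanishes for the Poisson block. Appendix A proves the following for a chaotic block with any $\beta>0$.

**(P1)** The density $p$ is bounded and decays exponentially. On bounded sets $p(s,t)=O\big((st)^\beta\big)$, and $\hat p(s)\to0$ as $s\to0$.

**(P2)** For $L>0$ and $0<u<1/2$,

$$
0<D(L,u)\le\hat p\big((1-u)L\big). \tag{4}
$$

**(P3)** The function $\ln g$ is concave, and

$$
1-L^2\le e^Lg(L)<1\quad(L>0),\qquad e^Lg(L)=1-\tfrac12L^2+o(L^2)\quad(L\to0). \tag{5}
$$

### B. The ratio distribution as a single integral

Let $P(r)$ be the density of $r=\min(s/t,t/s)$ in the full spectrum. For Poisson levels it is $2/(1+r)^2$, with mean $\langle r\rangle_P=2\ln2-1$. We measure the departure from this law by

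$$
\Delta(r)=\frac{2r}{1+r}-\int_0^rP(r')\,dr' ,
$$

so that

$$
P(r)=\frac{2}{(1+r)^2}-\Delta'(r),\qquad \langle r\rangle=\langle r\rangle_P+\int_0^1\Delta(r)\,dr. \tag{6}
$$

For $0<u<1$ introduce

$$
M_u=\min\Big(\frac su,\frac t{1-u}\Big),\qquad \Lambda(u)=\Big\langle\ln\frac{M_u}{M_{1/2}}\Big\rangle .
$$

The logarithm is bounded for fixed $u$. We compute $\Lambda'(u)$ in two ways.

First, let $Q(u)$ be the probability that $s/(s+t)<u$. On this event $\partial_u\ln M_u=-1/u$, and otherwise $\partial_u\ln M_u=1/(1-u)$ almost surely. Hence

$$
\Lambda'(u)=-\frac{Q(u)}u+\frac{1-Q(u)}{1-u}=\frac{u-Q(u)}{u(1-u)} .
$$

By reflection symmetry, $\int_0^rP=2Q(u)$ at $u=r/(1+r)$. Thus $\Delta(r)=2u(1-u)\Lambda'(u)$.

Second, $M_u$ exceeds $L$ with probability $H(uL,(1-u)L)$. Averaging the identity $\ln(a/b)=\int_0^\infty(\mathbf 1_{a>L}-\mathbf 1_{b>L})\,dL/L$ gives

$$
\Lambda(u)=\int_0^\infty\big[H(uL,(1-u)L)-H(L/2,L/2)\big]\frac{dL}L .
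$$

Now insert Eq. (2). The factors $g_j$ do not depend on $u$, and the term $i=0$ cancels. In term $i$ we replace $L$ by $L/\mu_i$. We may differentiate under the integral because $D$ decays exponentially, by (P1) and (P2). The result is

$$
\boxed{\;\Delta(r)=2u(1-u)\sum_{i=1}^m\mu_i\int_0^\infty D_i(L,u)\,w_i(L)\,dL,\qquad u=\frac r{1+r},\;} \tag{7}
$$

where

$$
w_i(L)=e^{-\mu_0L/\mu_i}\prod_{j\ge1,\;j\ne i}g_j(\mu_jL/\mu_i). \tag{8}
$$

Equation (7) is exact for any number of blocks and any indices $\beta_i$. For one chaotic block of size $\mu$, the case worked out in Ref. [9], it reduces to a Laplace transform:

$$
\Delta_\beta(r;\mu)=2u(1-u)\,\mu\int_0^\infty e^{-(1-\mu)L/\mu}D(L,u)\,dL. \tag{9}
$$

### C. Exact kernels for GOE and GUE blocks

Put $\tau=\pi L/2$, and let $K$ be the operator on $L^2(-1,1)$ with kernel $\sin\tau(y-z)/[\pi(y-z)]$. Let $K^\pm$ be its restrictions to even and odd functions. We use the classical formulas [15–17]

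$$
g_{\rm GUE}=\det(1-K),\qquad g_{\rm GOE}=\det(1-K^+)=\sqrt{g_{\rm GUE}}\,\exp\Big(-\frac12\int_0^\tau A(\tau')\,d\tau'\Big), \tag{10}
$$

where $A=(-\partial_\tau^2\ln g_{\rm GUE})^{1/2}\ge0$. With $x=\pi L$, the function $\sigma(x)=x\,\partial_x\ln g_{\rm GUE}$ satisfies the Painlevé V equation [17,18]

$$
(x\sigma'')^2+4(x\sigma'-\sigma)(x\sigma'-\sigma+\sigma'^2)=0,\qquad \sigma=-\frac x\pi-\frac{x^2}{\pi^2}+O(x^3). \tag{11}
$$

Let $R(y,z)$ be the kernel of $K(1-K)^{-1}$, and set

$$
k_\tau(y)=\begin{cases}\tfrac12\,[R(y,1)+R(y,-1)],&\beta=1,\\[2pt] R(y,y),&\beta=2.\end{cases} \tag{12}
$$

Appendix B shows that

$$
h(uL,(1-u)L)=\frac2L\,g(L)\,k_\tau(2u-1). \tag{13}
$$

It also shows that $k_\tau$ can be computed from the linear system

$$
\partial_\tau\psi_\pm=\pm iy\,\psi_\pm+A(\tau)\,\psi_\mp,\qquad \psi_\pm\big|_{\tau=0}=1. \tag{14}
$$

With $C_\tau(y)=(\psi_++\psi_-)/2$, one has $k_0=0$ and

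$$
\pi\,\partial_\tau k_\tau(y)=\begin{cases}C_\tau(y)\,C_\tau(1),&\beta=1,\\ \psi_+\psi_-,&\beta=2.\end{cases} \tag{15}
$$

Equation (13) gives $D=4L^{-2}g\,\partial_yk_\tau$, and Eq. (8) gives $g(L)w_i(L)=E(L/\mu_i)$. If the chaotic blocks are all GOE, or all GUE, Eq. (7) therefore becomes

$$
\boxed{\;\Delta(r)=2(1-y^2)\int_0^\infty\partial_yk_{\pi L/2}(y)\,G(L)\,\frac{dL}{L^2},\qquad y=\frac{r-1}{r+1},\;} \tag{16}
$$

where

$$
G(L)=\sum_{i=1}^m\mu_i\,E(L/\mu_i). \tag{17}
$$

The kernel $k_\tau$ is universal. The block structure enters only through $G$, which is built from the ordinary Berry–Robnik gap probability.

## III. Spacing ratios and the chaotic components

### A. Monotonicity and sharp bounds

Let $m\ge1$ and $0<r<1$. The following statements hold for all positive Dyson indices. By Eq. (6), each also holds with $\Delta$ replaced by the corresponding excess $\langle r\rangle-\langle r\rangle_P$.

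**(a)** We have $\Delta(r)>0$, so the ratio is stochastically larger than for Poisson levels.

**(b)** At fixed proportions $\nu_i=\mu_i/\mu_c$, the function $\Delta(r)$ is strictly increasing and strictly convex in $\mu_c\in[0,1]$.

**(c)** For $m\ge2$ blocks of a common index $\beta$,

$$
\Delta(r)<\sum_{i=1}^m\Delta_\beta(r;\mu_i)\le\frac{\mu_c}{\mu_*}\,\Delta_\beta(r;\mu_*)<\Delta_\beta(r;\mu_c). \tag{18}
$$

Statement (a) follows at once from Eqs. (4) and (7).

For (b), the $i$th integrand in Eq. (7), with its prefactor, depends on $\mu_c$ only through

$$
f(\mu_c)=\mu_c\,e^{-\xi(1-\mu_c)/\mu_c},\qquad \xi=L/\nu_i .
$$

Its first two derivatives are

$$
f'=\Big(1+\frac\xi{\mu_c}\Big)e^{-\xi(1-\mu_c)/\mu_c}>0,\qquad f''=\frac{\xi^2}{\mu_c^3}\,e^{-\xi(1-\mu_c)/\mu_c}>0 .
$$

The remaining factors are positive, which proves (b).

For (c), Eq. (5) gives $w_i(L)<e^{-(1-\mu_i)L/\mu_i}$, and the first inequality follows by comparison with Eq. (9). The other two hold because, again by Eq. (9), $\Delta_\beta(r;\mu)/\mu$ is strictly increasing in $\mu$.

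These bounds determine exactly what the mean ratio says about $\mu_c$. Let $\bar r_\beta(\mu)$ be the mean ratio for one chaotic block of size $\mu$. Dominated convergence in Eq. (9) gives $\Delta_\beta(r;\mu)/\mu\to0$ as $\mu\to0$. By Eq. (18), dividing $\mu_c$ into many equal blocks then brings $\langle r\rangle$ arbitrarily close to $\langle r\rangle_P$. Equation (7) is continuous in the sizes, also when some tend to zero. The values attainable at a fixed $\mu_c>0$ are thus precisely

$$
\langle r\rangle_P<\langle r\rangle\le\bar r_\beta(\mu_c). \tag{19}
$$

In particular, the equation $\bar r_\beta(\hat\mu)=\langle r\rangle$ has exactly one solution $\hat\mu$. It equals $\mu_c$ if there is one chaotic block, and is strictly smaller if there are several.

### B. Small chaotic components

Let all chaotic blocks have the same index $\beta=1,2$ or $4$. We consider $\mu_*\to0$, allowing $m$ to grow. The exact spacing densities satisfy [16]

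$$
\hat p(s)=\gamma_\beta s^\beta+O(s^{\beta+2}),\qquad \gamma_1=\frac{\pi^2}6,\quad\gamma_2=\frac{\pi^2}3,\quad\gamma_4=\frac{16\pi^4}{135}.
$$

From Eq. (3),

$$
D=\hat p(t)-\hat p(s)-\int_0^sp(b,t)\,db+\int_0^tp(s,b)\,db .
$$

By (P1), the two integrals are $O(L^{2\beta+1})$ for $L\le1$. Since $D$ is also bounded, we have for all $L>0$, uniformly in $u$,

$$
D(L,u)=\gamma_\beta L^\beta\big[(1-u)^\beta-u^\beta\big]+O(L^{\beta+2}).
$$

The $i$th term of the sum in Eq. (7) equals $\mu_i^2\int_0^\infty D(\mu_iL,u)\,w_i(\mu_iL)\,dL$. Equation (5) and $\sum_{j\ge1}\mu_j^2\le\mu_*$ give

$$
1-\mu_*L^2\le e^{(1-\mu_i)L}\,w_i(\mu_iL)\le1 .
$$

Integration over $L$ now yields, uniformly in $r$ and $m$,

$$
\Delta(r)=\left[2\gamma_\beta\,\beta!\,\frac{r(1-r^\beta)}{(1+r)^{\beta+2}}+O(\mu_*)\right]\sum_{i=1}^m\mu_i^{\beta+2}. \tag{20}
$$

The remaining integral in Eq. (6) is elementary and gives

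$$
\langle r\rangle-\langle r\rangle_P=\big[\kappa_\beta+O(\mu_*)\big]\sum_{i=1}^m\mu_i^{\beta+2}, \tag{21}
$$

with

$$
\kappa_1=\frac{\pi^2}3\Big(\frac34-\ln2\Big)\approx0.187,\qquad\kappa_2=4\kappa_1,\qquad\kappa_4=\frac{256\pi^4}{45}\Big(\frac{35}{48}-\ln2\Big).
$$

For one GOE block the onset is cubic in $\mu_c$. This explains the plateau observed in Ref. [9] for $\mu_c\lesssim0.2$. For $m$ equal blocks and no regular part, the setting tabulated in Ref. [8], the excess over the Poisson value is asymptotic to $\kappa_\beta\,m^{-\beta-1}$.

The $3\times3$ surmise replaces $\gamma_1$ by $81/(16\pi)$, so it underestimates $\kappa_1$ by $2.0\%$. At $\mu_c=1$ it overestimates the excess [6]. No constant rescaling can therefore make it exact. The factor $0.96524$ used in Ref. [9] raises the error in $\kappa_1$ to $5.4\%$.

A small chaotic block has the opposite effect when another is already present. Fix a system with $m\ge1$, $\mu_0>0$ and arbitrary indices, and transfer a density $\epsilon$ from the regular block to a new chaotic block. By (P1), (P2) and (P3), the new term in Eq. (7) is at most

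$$
\epsilon^2\int_0^\infty\hat p\big((1-u)\epsilon L\big)\,e^{-(1-\epsilon)L}\,dL=o(\epsilon^2).
$$

Each old weight $w_i(L)$ is multiplied by $e^{\xi}g(\xi)$, where $\xi=\epsilon L/\mu_i$ and $g$ belongs to the new block. By Eq. (5) and dominated convergence, $\Delta(r)$ changes by

$$
-\epsilon^2\,u(1-u)\sum_{i=1}^m\frac1{\mu_i}\int_0^\infty L^2D_i(L,u)\,w_i(L)\,dL+o(\epsilon^2). \tag{22}
$$

The leading term is strictly negative, and the same bounds allow integration over $r$. Thus the birth of a small, separate chaotic region raises $\mu_c$ but lowers $\langle r\rangle$. The condition of fixed proportions in (b) cannot be dropped.

### C. Recovery of all the blocks

The mean ratio only bounds $\mu_c$, but the full distribution loses no information about the blocks.

*Fix $\beta=1$ or $\beta=2$. Consider two spectra, each made of a possibly empty Poisson block and finitely many chaotic blocks of index $\beta$. If their densities $P(r)$ agree on some open subinterval of $(0,1)$, then they have the same number of chaotic blocks, the same sizes $\mu_1,\dots,\mu_m$ up to order, and the same $\mu_0$.*

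Let $G$ and $\tilde G$ be the functions (17) of the two spectra, and put $\delta G=G-\tilde G$. We show that different block structures force $\delta G$ to have a fixed sign at large $L$, and then that equal ratio distributions forbid this.

We use two facts proved in Appendix C. First, $A(\tau)\to1$ as $\tau\to\infty$. Second, there is a complete asymptotic expansion

$$
\ln g(L)\sim-\frac{\beta\pi^2}{16}L^2+b_1L+b_2\ln L+\sum_{n\ge0}e_nL^{-n},\qquad L\to\infty, \tag{23}
$$

in which infinitely many $e_n$ are nonzero.

*Step 1: the sign of $\delta G$.* Suppose the block structures differ. If one spectrum has no chaotic block, its $G$ vanishes while the other is positive, so $\delta G$ has a fixed sign.

Otherwise put $\lambda_j=\mu_j/\mu_*$ for $j=0,\dots,m$, and let $n_*$ be the number of chaotic blocks of size $\mu_*$. By Eq. (23), the terms of Eq. (17) with $\mu_i<\mu_*$ are smaller than the others by a Gaussian factor. Hence, for some $c>0$,

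$$
\ln G(L)=\ln(n_*\mu_*)-\lambda_0L+\sum_{j=1}^m\ln g(\lambda_jL)+O(e^{-cL^2}). \tag{24}
$$

It follows that $\ln G-\ln\tilde G$ has an expansion in $L^2$, $L$, $\ln L$ and $L^{-n}$, $n\ge0$.

Suppose all its coefficients vanish. Then $\sum_{j\ge1}\lambda_j^{-n}=\sum_{j\ge1}\tilde\lambda_j^{-n}$ for infinitely many $n$. Cancel the values common to the two lists. If any value remained, the smallest would occur on one side only and would dominate at large $n$. The lists are therefore equal up to order. The coefficient of $L$ then gives $\lambda_0=\tilde\lambda_0$, and $\mu_*=1/\sum_{j\ge0}\lambda_j$ gives $\mu_*=\tilde\mu_*$. The structures would coincide, contrary to assumption.

Some coefficient is thus nonzero, and the first such coefficient fixes the sign of $\delta G$ at large $L$. After exchanging the spectra if necessary, we can choose $T>0$ such that

$$
\delta G>0\quad\text{and}\quad A\ge\tfrac12\qquad\text{for }\tau=\pi L/2\ge T. \tag{25}
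$$

*Step 2: continuation in $y$.* Equations (14) and (15) define $k_\tau(y)$ as an entire function of $y$. Since $A$ is bounded, Grönwall's inequality gives $|\psi_\pm|\le e^{(|y|+\sup A)\tau}$. These equations then give $|\partial_\tau^2k_\tau(y)|\le c(1+|y|)e^{(\beta|y|+c)\tau}$ for a constant $c$. At $\tau=0$ we have $k_\tau=0$ and $\partial_\tau k_\tau=1/\pi$ for every $y$. Taylor's formula therefore yields

$$
|k_\tau(y)-k_\tau(0)|\le c\,(1+|y|)\,\tau^2\,e^{(\beta|y|+c)\tau}. \tag{26}
$$

Because $|\delta G|\le g$ has Gaussian decay, the function

$$
\Phi(y)=\int_0^\infty\big[k_\tau(y)-k_\tau(0)\big]\,\delta G(L)\,\frac{dL}{L^2} \tag{27}
$$

is entire. By Eq. (16), $\Delta-\tilde\Delta=2(1-y^2)\Phi'(y)$.

If the two densities agree on an interval, the entire function $(1-y^2)\Phi'(y)$ is constant. Its value at $y=1$ is zero. Since $\Phi(0)=0$, we conclude that $\Phi$ vanishes identically.

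*Step 3: positivity on the imaginary axis.* Take $y=-i\eta$ with $\eta\ge1$. Equation (14) becomes

$$
\partial_\tau\psi_+=\eta\,\psi_++A\psi_-,\qquad \partial_\tau\psi_-=-\eta\,\psi_-+A\psi_+ .
$$

Since $A\ge0$, both components remain positive, and $\psi_+\ge e^{\eta\tau}$. For $\tau\ge T+1$ we also have

$$
\psi_-\ge\frac12\int_{\tau-1}^\tau e^{-\eta(\tau-\tau')}e^{\eta\tau'}\,d\tau'\ge\frac{e^{\eta\tau}}{5\eta}.
$$

For $\beta=1$ we need the sign of $C_\tau(1)$ as well. Equation (13) at $u=1$ reads $k_\tau(1)=-\frac L2(\ln g)'$, because $h(L,0)=-g'(L)$. Equation (15), the concavity of $\ln g$, and $(\ln g)'(0)=-1$ then give

$$
C_\tau(1)^2=-(\ln g)'-L(\ln g)''\ge1 .
$$

Since $C_0(1)=1$, continuity implies $C_\tau(1)\ge1$.

For both values of $\beta$, Eq. (15) now shows that $k_\tau(-i\eta)>0$ for all $\tau>0$, and that

$$
k_\tau(-i\eta)\ge\frac{e^{\beta\eta(T+1)}}{5\pi\eta}\qquad(\tau\ge T+2). \tag{28}
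$$

Split the integral (27) at $\tau=T$. Below $T$ we apply Eq. (26). Above $T$, the term containing $k_\tau(0)$ is a finite constant independent of $\eta$. The term containing $k_\tau(-i\eta)$ has a positive integrand by Eq. (25), and is bounded below using Eq. (28). With positive constants independent of $\eta$,

$$
\Phi(-i\eta)\ge c_1\,\eta^{-1}e^{\beta\eta(T+1)}-c_2\,\eta\,e^{\beta\eta T}-c_3 .
$$

The right side tends to $+\infty$ with $\eta$. This contradicts Step 2 and proves the statement.

## IV. Concluding remarks

We have obtained the spacing-ratio distribution of the Berry–Robnik block model without a surmise, for any number of chaotic blocks. The positivity of its kernel shows that the mean ratio determines the chaotic fraction when there is one chaotic region. With several regions it gives a lower bound, which is the best possible. For GOE or GUE blocks, the full distribution determines every block size.

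These are results about independent blocks. Whether a given Hamiltonian is described by this model remains a physical hypothesis, which tunneling or localization can invalidate. The results apply equally to unresolved symmetry sectors and to fragmented Hilbert spaces, whenever the sectors are independent.

Two questions remain. Our uniqueness proof does not cover GSE blocks or mixtures of different symmetry classes. It also gives no estimate of the number of levels needed for a reconstruction. Equations (21) and (22) indicate that small blocks will be hard to resolve, and a quantitative stability bound would be useful.

## Appendix A: Log-concavity of two consecutive spacings

Consider the circular $\beta$ ensemble with $N$ levels at unit mean spacing. The spacings $x_1,\dots,x_N$ following a typical level lie on the simplex $\sum_jx_j=N$, with density proportional to

$$
\prod_{1\le j\le l\le N-1}\sin^\beta\frac{\pi(x_j+\dots+x_l)}N .
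$$

The factors $\sin^\beta(\pi x_1/N)$ and $\sin^\beta(\pi x_N/N)$ both occur in this product. The functions $\sin\theta$ and $\sin\theta/\theta$ are log-concave on $(0,\pi)$. Hence the density is log-concave, and remains so after division by $(x_1x_N)^\beta$.

Marginals of log-concave functions are log-concave [19]. The symmetric density $p_N(s,t)$ of $(x_N,x_1)$ is therefore log-concave, and so is $p_N(s,t)/(st)^\beta$.

To pass to the limit we use three known results.

1. The unfolded ensemble converges to $\mathrm{Sine}_\beta$ [14]. All these stationary processes have density one, so their laws seen from a typical level also converge.
2. Given the exterior configuration and the number of interior levels, the levels of $\mathrm{Sine}_\beta$ in a bounded interval have an almost everywhere positive joint density [20]. Consequently the limiting pair $(s,t)$ has a density $p$ whose support is the whole quadrant.
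3. If log-concave probability densities converge weakly to a density, the limit is log-concave and the convergence holds almost everywhere. Every log-concave probability density is bounded by a decaying exponential [21].

Thus $p$ and $p/(st)^\beta$ are symmetric and log-concave, and are positive and continuous in the open quadrant. A finite concave function has an affine upper bound, so $p/(st)^\beta$ is bounded on bounded sets. Dominated convergence then gives $\hat p(s)\to0$ as $s\to0$. This proves (P1).

Along a line $s+t=\text{const}$, symmetry and log-concavity make $p/(st)^\beta$ nonincreasing in $|s-t|$. The factor $(st)^\beta$ is strictly decreasing in $|s-t|$, and hence so is $p$. Now

$$
(\partial_s-\partial_t)h=\int_0^\infty\big[p(s+b,t)-p(s,t+b)\big]\,db .
$$

The two arguments have the same coordinate sum. For $s<t$ and $b>0$, the first is closer to the diagonal, since $|s+b-t|<t+b-s$. The integrand is therefore positive. Dropping its second term bounds the integral by $\hat p(t)$. This proves (P2).

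Finally, $g$ is obtained from $p$ by integrations over half-lines, so it is log-concave [19]. We have $g(0)=1$, $g'(0)=-1$ and $g''=\hat p$. By (P1),

$$
L+\ln g(L)=-\tfrac12L^2+o(L^2).
$$

The left side is concave, and so it is negative for every $L>0$. Convexity of $g$ gives $g\ge1-L$, and hence $e^Lg\ge1-L^2$ for $L\le1$. For $L>1$ this bound is trivial. This proves (P3).

## Appendix B: The function $h$ for $\beta=1,2$

By stationarity, $h(uL,(1-u)L)$ is the probability density for a window of length $L$ to contain exactly one level, at relative position $u$. Such Jánossy densities are treated by expansions in spheroidal functions in Ref. [16], and by differential equations for $\beta=2$ in Ref. [7]. For $\beta=2$, Eq. (13) is the standard determinantal formula $\det(1-K)R(y,y)$, with the factor $2/L$ coming from the rescaling of the window.

For $\beta=1$, take the circular orthogonal ensemble of size $N=2n+1$. Let $J(\theta)$ be the probability density for $(-\alpha,\alpha)$ to contain exactly one eigenphase, at $\theta$. The other $2n$ phases lie in $\Gamma=(\alpha,2\pi-\alpha)$.

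For ordered phases, the joint density is proportional to a determinant formed from a basis $f_1,\dots,f_N$ of the real trigonometric polynomials of degree at most $n$. Expand along the column containing $\theta$, and integrate the other phases by de Bruijn's formula [22]. This gives

$$
J(\theta)\propto\sum_{l=1}^N(-1)^l\,\mathrm{Pf}\,B^{(l)}\,f_l(\theta).
$$

Here $B$ is the matrix of the skew form

$$
B(f,\tilde f)=\int_\Gamma\!\int_\Gamma\operatorname{sgn}(\theta'-\theta)\,f(\theta)\,\tilde f(\theta')\,d\theta\,d\theta',
$$

and $B^{(l)}$ omits row and column $l$.

An antisymmetric matrix of odd order annihilates its vector of signed Pfaffian minors. So $J$ extends to a trigonometric polynomial satisfying $B(J,f)=0$ for every $f$ of degree at most $n$. It is even by reflection symmetry.

Choose $f=F'$, where $F$ is an even trigonometric polynomial of degree at most $n$ with $F(\alpha)=0$. Then $F$ vanishes at both ends of $\Gamma$, and

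$$
0=B(J,F')=-2\int_\Gamma JF\,d\theta .
$$

These $F$ form a subspace of codimension one among the even polynomials. The condition therefore determines $J$ up to a constant.

Let $K_N$ be the orthogonal projection onto trigonometric polynomials of degree at most $n$, and let $\chi$ be the indicator of $(-\alpha,\alpha)$. On these polynomials, the inner product of $L^2(\Gamma)$ is represented by $1-K_N\chi K_N$. Their reproducing kernel in $L^2(\Gamma)$ is thus

$$
R_N=(1-K_N\chi K_N)^{-1}K_N .
$$

The even polynomial $R_N(\theta,\alpha)+R_N(\theta,-\alpha)$ is orthogonal to all the above $F$, so it is proportional to $J(\theta)$.

Set $\alpha=\pi L/N$ and let $N\to\infty$. After rescaling the window, the kernel of $K_N$ converges uniformly to that of $K$. Since $\|K\|<1$, the resolvent kernels converge too. It follows that $h(uL,(1-u)L)$ is a multiple of $k_\tau(2u-1)$ at fixed $L$.

The constant is fixed at $u=1$, where $h(L,0)=-g'(L)$. Differentiating $\det(1-K^+)$ with respect to the endpoints of the window gives [17]

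$$
-\frac{g'(L)}{g(L)}=\frac{R(1,1)+R(1,-1)}L=\frac2L\,k_\tau(1).
$$

This proves Eq. (13).

Equation (14) is a Krein system [23], and we include its derivation. Define

$$
\psi_\pm=(1-K)^{-1}e^{\pm i\tau y}=C\pm iS,
$$

with $C$ even and $S$ odd. Since $\partial_\tau K$ has kernel $\cos\tau(y-z)/\pi$,

$$
\partial_\tau R(y,z)=\frac{C(y)C(z)+S(y)S(z)}\pi .
$$

Together with Eq. (12), this gives Eq. (15).

Differentiating $(1-K)\psi_+=e^{i\tau y}$ gives

$$
\partial_\tau\psi_+=iy\,\psi_++(1-K)^{-1}\big(\partial_\tau K-i[y,K]\big)\psi_+ .
$$

The operator $\partial_\tau K-i[y,K]$ has the rank-one kernel $e^{-i\tau(y-z)}/\pi$. The last term is therefore $\psi_-$ multiplied by

$$
\frac1\pi\int_{-1}^1\big[C(z)\cos\tau z-S(z)\sin\tau z\big]dz=\partial_\tau\ln\frac{\det(1-K^-)}{\det(1-K^+)}=A ,
$$

where the last equality follows from Eq. (10). Replacing $y$ by $-y$ gives the equation for $\psi_-$.

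## Appendix C: The large-gap expansion does not terminate

Deift, Its and Zhou [24] proved the complete asymptotic expansion

$$
\sigma(x)\sim-\frac{x^2}4-\frac14+\sum_{n\ge1}\sigma_nx^{-n},\qquad x\to\infty. \tag{C1}
$$

We first check that it may be differentiated twice.

By (P3), $\sigma'<0$. Put $v=(1-\sigma')^{1/2}$. Equation (11) and $\sigma=O(x^2)$ give $|\sigma''|\le cxv^3$ for $x\ge1$, and hence $|v'|\le cxv^2$. Also

$$
\int_x^{x+1}v^2\,dx'=1+\sigma(x)-\sigma(x+1)=O(x^2).
$$

Thus $v=O(x^3)$, and $\sigma''=O(x^{10})$.

If $\rho=O(x^{-n})$ is a remainder in Eq. (C1), Taylor's formula with step $x^{-n/2}$ gives $\rho'=O(x^{10-n/2})$. Since $n$ is arbitrary, $\sigma'$ has the differentiated expansion. Equation (11) then supplies an expansion of $\sigma''^2$ that begins with $1/4$. So $\sigma''$ has an expansion too, and integration identifies it with the twice differentiated series. In particular, the series (C1) satisfies Eq. (11) formally.

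The series is even. Indeed, suppose that $\sigma_nx^{-n}$ were its first nonzero odd term. The even part of the series contributes only even powers to Eq. (11). The leading odd contribution comes from varying the last bracket, and equals

$$
4\Big(-\frac{x^2}4\Big)\big[-(n+1)+n\big]\sigma_nx^{-n}=\sigma_nx^{2-n}.
$$

All other odd contributions are $O(x^{-n})$, so $\sigma_n=0$, a contradiction.

The series is also infinite. If its last nonzero term were $\sigma_nx^{-n}$ with $n\ge1$, the lowest power in Eq. (11) would be

$$
-4n^2(n+1)\,\sigma_n^3\,x^{-3n-2}.
$$

This comes from $4(x\sigma'-\sigma)\sigma'^2$, and no other term can cancel it. If instead all $\sigma_n$ vanished, the left side of Eq. (11) would equal $1/4$.

Integrating $\sigma/x$ proves Eq. (23) for $\beta=2$, with infinitely many nonzero $e_n$ of even index.

For $\beta=1$, note that $A^2=4(\sigma-x\sigma')/x^2$ has an even expansion beginning with $1$. The same is then true of $A$, so $A\to1$. Apart from a constant, the expansion of $\int_0^\tau A\,d\tau'$ contains only odd powers. By Eq. (10), Eq. (23) holds for $\beta=1$, and its coefficients $e_n$ with even $n\ge2$ are half those for $\beta=2$. Infinitely many of them are therefore nonzero.
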